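\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R^n}
\newcommand{\E}{\mathcal E}
\newcommand{\bE}{\breve{\mathcal E}}
\newcommand{\ho}{\hat{\omega}^A}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\large\textbf{A direct approach to inner Riesz pseudo-balayage\\ and to the inner Gauss variational problem}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{12pt}

{\footnotesize\textbf{Abstract.} Consider the Riesz kernel $|x-y|^{\alpha-n}$, $0<\alpha<n$, and an external field created by a signed measure $\omega$ on $\R$. Under mild assumptions on $\omega$ and on a set $A\subset\R$, N.~Zorii proved that the Gauss functional has a unique minimizer $\ho$, the inner pseudo-balayage, among the positive measures of finite energy concentrated on $A$. She also proved that it has a minimizer among those of unit mass exactly when $c_*(A)<\infty$ or $\ho(\R)\geqslant1$. We give a short proof of both assertions. Two elementary inequalities show that the Gauss functional is lower semicontinuous in the energy norm, even when $\omega$ has infinite energy. Each of the required minimizers then comes from the parallelogram identity. No exhaustion of $A$ by compact sets, no pointwise convergence of potentials, and no balayage are needed. The proof also shows that the continuity and semicontinuity assumptions on the potential of $\omega$ can be omitted.\par}

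{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: Primary 31C15.}
\footnotetext{Key words: Riesz kernels, Gauss functional, inner pseudo-balayage, strong semicontinuity.}}

\markboth{\emph{A direct approach to inner Riesz pseudo-balayage}}{\emph{A direct approach to inner Riesz pseudo-balayage}}

\section{A motivation and general conventions}\label{sec-intr}

We are concerned with minimum energy problems in external fields for the kernel $\kappa_\alpha(x,y):=|x-y|^{\alpha-n}$ on $\R$, where $n\geqslant2$ and $0<\alpha<n$. On an unbounded conductor $A$ such a problem may have no solution, because charge can escape to infinity (see e.g.\ \cite{Dr0,Z-Rarx}). For fields created by signed measures $\omega$, Zorii \cite{Z} determined when this happens. Her main result has two parts: the existence and characterization of the inner pseudo-balayage $\ho$ \cite[Theorem~3.5]{Z}, and a solvability criterion in terms of the mass of $\ho$ \cite[Theorems~6.1, 6.3, 6.4, 6.7 and Corollary~6.8]{Z}. Our goal is a simpler proof of both parts (Theorems~\ref{th-ps}, \ref{th-main} and Corollary~\ref{cor-main} below).

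In \cite{Z}, the central arguments start from minimizers on compact subsets of $A$, and carry the inequalities for their potentials through a limit process. We work on $A$ itself. This is possible because of two estimates. The first says that the attraction exerted by $\omega$ on a measure is at most a constant times the energy norm of that measure (Lemma~\ref{l-bound}). The second says that a sequence of positive measures converging in that norm has tails of small energy (see (\ref{tail})). A comparison with earlier work is given in Section~\ref{sec-comp}.

\subsection{Notation and classical facts}
All measures are real Radon measures on $\R$. We write $\mu^\pm$, $|\mu|$, and $S(\mu)$ for the positive and negative parts, the variation, and the support of $\mu$, and call $\mu$ \emph{bounded} if $|\mu|(\R)<\infty$. Potentials and energies are
\[U^\mu(x):=\int\kappa_\alpha(x,y)\,d\mu(y),\quad I(\mu,\nu):=\int U^\mu\,d\nu,\quad\|\mu\|^2:=I(\mu,\mu).\]
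The potential of a positive measure is lower semicontinuous (l.s.c.). Let $\E$ be the space of all $\mu$ with $I(|\mu|,|\mu|)<\infty$, and $\E^+$ its positive cone. For $Q\subset\R$, let $\E^+(Q)$ consist of the $\mu\in\E^+$ for which $Q^c:=\R\setminus Q$ is negligible, and let $\bE^+(Q)$ consist of the probability measures in $\E^+(Q)$.

The \emph{inner capacity} is given by $1/c_*(Q):=\inf\{\|\mu\|^2:\mu\in\bE^+(Q)\}$, where $\inf\varnothing=\infty$. The abbreviation \emph{n.e.}\ means ``outside a set of inner capacity zero''. Normalizing the restrictions of $\mu$ to balls, we see that
\begin{equation}\label{mass}
\mu(\R)\leqslant c_*(Q)^{1/2}\|\mu\|\quad\text{if $\mu\in\E^+(Q)$ and $c_*(Q)<\infty$}.
\end{equation}
Hence, for any $Q$ and any Borel set $N$,
\begin{equation}\label{null}
c_*(Q\cap N)=0\iff\mu(N)=0\text{ \ for all $\mu\in\E^+(Q)$},
\end{equation}
and it is enough to test bounded $\mu$ on the right.

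We shall use the following classical facts. Here \emph{vague} convergence means convergence on $C_0(\R)$, the continuous functions of compact support, and \emph{strong} convergence means convergence in the norm $\|\cdot\|$.

\begin{itemize}
\item[(F1)] \emph{Perfectness} (\cite{D1}, \cite[Theorems~1.15, 1.18]{L}). The form $I(\cdot,\cdot)$ is an inner product on $\E$. The cone $\E^+$ is strongly complete, and strong convergence in $\E^+$ implies vague convergence.
\item[(F2)] \emph{Vague limits} (\cite[Sections~IV.1, IV.4]{B2}, \cite[Eq.~(1.4.5)]{L}). Let positive measures $\mu_j$ converge vaguely to $\mu$. Then $\|\mu\|\leqslant\liminf\|\mu_j\|$, and $\mu(G)\leqslant\liminf\mu_j(G)$ for open $G$. If all $\mu_j$ are carried by a closed set $F$, then $\limsup\int h\,d\mu_j\leqslant\int h\,d\mu$ for every bounded, upper semicontinuous (u.s.c.) function $h$ on $F$ of compact support.
\item[(F3)] \emph{Maximum principle} (\cite[Theorems~1.5, 1.10]{L}). If $\mu\geqslant0$, $t>0$, and $U^\mu\leqslant t$ on $S(\mu)$, then $U^\mu\leqslant C_{n,\alpha}t$ on $\R$. Here $C_{n,\alpha}:=1$ for $\alpha\leqslant2$, and $C_{n,\alpha}:=2^{n-\alpha}$ for $\alpha>2$.
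\item[(F4)] \emph{Capacitary measures} (\cite[Theorem~2.5]{F1}). For compact $K$, there is $\gamma\in\E^+(K)$ with $U^\gamma\geqslant1$ n.e.\ on $K$ and $U^\gamma\leqslant1$ on $S(\gamma)$.
\end{itemize}
The last of these serves only for the mass estimate in Corollary~\ref{cor-mass}.

\subsection{Permanent assumptions}
As in \cite{Z}, we fix $A\subset\R$ with $c_*(A)>0$ such that
\begin{itemize}
\item[$(\mathcal P_1)$] \emph{the cone $\E^+(A)$ is strongly closed in $\E^+$.}\footnote{All closed sets, and more generally all quasiclosed sets, have this property; see Remark~\ref{r-quasi}.}
\end{itemize}
We also fix a signed measure $\omega$ for which one of the following holds:
\begin{itemize}
\item[$(\mathcal P_2)$] $\omega\in\E$;
\item[$(\mathcal P_3)$] \emph{$\omega^+(\R)<\infty$, $M:=\sup_AU^{|\omega|}<\infty$, and $U^\omega$ is u.s.c.\ on the closure $\overline A$.}
\end{itemize}
In case $(\mathcal P_3)$, lower semicontinuity gives $U^{|\omega|}\leqslant M$ on all of $\overline A$. In both cases $U^{|\omega|}$ is integrable for every bounded $\mu\in\E^+(A)$, and so it is finite n.e.\ on $A$.

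The \emph{external field}, the \emph{weighted potential}, and the \emph{Gauss functional} are
\[f:=-U^\omega,\qquad U_f^\mu:=U^\mu-U^\omega,\qquad I_f(\mu):=\|\mu\|^2-2\int U^\omega\,d\mu.\]
We put $\E^+_f(A):=\{\mu\in\E^+(A):f\in L^1(\mu)\}$. This convex cone contains every bounded $\mu\in\E^+(A)$.

\section{On the strong semicontinuity of the Gauss functional}\label{sec-lsc}

\begin{lemma}\label{l-bound}
Let $\sigma\geqslant0$ be a bounded measure with $U^\sigma\leqslant M<\infty$ on $A$. Then
\[\int U^\sigma\,d\mu\leqslant2\bigl(C_{n,\alpha}M\sigma(\R)\bigr)^{1/2}\|\mu\|\quad\text{for all $\mu\in\E^+(A)$}.\]
\end{lemma}

\begin{proof}
For $t>0$, the set $F:=\{U^\mu\leqslant t\}$ is closed, so $U^{\mu|_F}\leqslant C_{n,\alpha}t$ on $\R$ by (F3). Chebyshev's inequality gives $\mu(F^c)\leqslant\|\mu\|^2/t$. Hence, by Fubini's theorem,
\[\int U^\sigma\,d\mu=\int U^{\mu|_F}\,d\sigma+\int_{F^c}U^\sigma\,d\mu\leqslant C_{n,\alpha}\sigma(\R)\,t+M\|\mu\|^2/t.\]
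Now take the infimum over $t$.
\end{proof}

\begin{lemma}\label{l-usc}
Let $g$ be bounded and u.s.c.\ on $\overline A$. Suppose that, for some $L<\infty$,
\begin{equation}\label{gL}
\int g^+\,d\nu\leqslant L\|\nu\|\quad\text{for all $\nu\in\E^+(A)$}.
\end{equation}
Then $\mu\mapsto\int g\,d\mu\in[-\infty,\infty)$ is strongly u.s.c.\ on $\E^+(A)$.
\end{lemma}

\begin{proof}
Let $\mu_j\to\mu$ strongly, hence vaguely, in $\E^+(A)$, and take $\varphi\in C_0(\R)$ with $0\leqslant\varphi\leqslant1$. The mutual energy of two positive measures is nonnegative, so
\begin{equation}\label{tail}
\|(1-\varphi)\mu_j\|^2\leqslant\|\mu_j\|^2-\|\varphi\mu_j\|^2.
\end{equation}
By (\ref{gL}) with $\nu:=(1-\varphi)\mu_j$, it follows that
\[\int g\,d\mu_j\leqslant\int\varphi g\,d\mu_j+L\bigl(\|\mu_j\|^2-\|\varphi\mu_j\|^2\bigr)^{1/2}.\]
Since $\|\mu_j\|\to\|\mu\|$, and $\varphi\mu_j\to\varphi\mu$ vaguely, (F2) yields
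\[\limsup_{j\to\infty}\int g\,d\mu_j\leqslant\int\varphi g\,d\mu+L\bigl(\|\mu\|^2-\|\varphi\mu\|^2\bigr)^{1/2}.\]
Let $\varphi$ increase to $1$ along a sequence. By monotone convergence, applied to $g^+$, $g^-$, and $\kappa_\alpha$, the right-hand side tends to $\int g\,d\mu$.
\end{proof}

\begin{corollary}\label{cor-lsc}
The functional $I_f:\E^+(A)\to(-\infty,\infty]$ is well defined, bounded from below, and strongly l.s.c. It is finite precisely on $\E^+_f(A)$.
\end{corollary}

\begin{proof}
In case $(\mathcal P_2)$, $I_f(\mu)=\|\mu-\omega\|^2-\|\omega\|^2$. In case $(\mathcal P_3)$, Lemma~\ref{l-bound} with $\sigma:=\omega^+$ shows that $g:=U^\omega$ satisfies (\ref{gL}). Thus $I_f(\mu)\geqslant\|\mu\|^2-2L\|\mu\|\geqslant-L^2$, and Lemma~\ref{l-usc} gives the semicontinuity.
\end{proof}

The usual proof of the projection theorem in a Hilbert space now applies.

\begin{lemma}\label{l-min}
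Let $H\subset\E^+(A)$ be a convex, strongly closed set containing a bounded measure, and put $H_f:=H\cap\E^+_f(A)$. Then $I_f$ has exactly one minimizer on $H$. A measure $\xi\in H_f$ is this minimizer if and only if
\begin{equation}\label{VI}
\int U_f^\xi\,d\mu\geqslant\int U_f^\xi\,d\xi\quad\text{for all $\mu\in H_f$}.
\end{equation}
\end{lemma}

\begin{proof}
The number $w:=\inf_HI_f$ is finite. For $\mu,\nu\in H_f$, the parallelogram identity and the convexity of $H$ give
\begin{equation}\label{par}
\|\mu-\nu\|^2=2I_f(\mu)+2I_f(\nu)-4I_f\Bigl(\frac{\mu+\nu}2\Bigr)\leqslant2I_f(\mu)+2I_f(\nu)-4w.
\end{equation}
So there is at most one minimizer, and every minimizing sequence is strongly Cauchy. By (F1) and $(\mathcal P_1)$ such a sequence has a limit in $H$, which is a minimizer by Corollary~\ref{cor-lsc}. Finally, for $\xi,\mu\in H_f$ and $0<t\leqslant1$,
\[I_f\bigl(\xi+t(\mu-\xi)\bigr)-I_f(\xi)=2t\int U_f^\xi\,d(\mu-\xi)+t^2\|\mu-\xi\|^2.\]
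Letting $t\to0$ shows that (\ref{VI}) is necessary, and taking $t=1$ that it is sufficient.
\end{proof}

\section{The inner pseudo-balayage: existence and total mass}\label{sec-ps}

\begin{theorem}\label{th-ps}
There is a unique $\ho\in\E^+_f(A)$, the inner pseudo-balayage of $\omega$ onto $A$, such that
\[I_f(\ho)=\hat w_f(A):=\inf_{\mu\in\E^+_f(A)}I_f(\mu)\in(-\infty,0].\]
For $\nu\in\E^+(A)$, each of the following is equivalent to $\nu=\ho$:
\begin{itemize}
\item[{\rm(a)}] $\nu\in\E^+_f(A)$, $\int U_f^\nu\,d\nu=0$, and $\int U_f^\nu\,d\mu\geqslant0$ for all $\mu\in\E^+_f(A)$;
\item[{\rm(b)}] $U^\nu\geqslant U^\omega$ n.e.\ on $A$, and $U^\nu=U^\omega$ $\nu$-a.e.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l-min} to $H:=\E^+(A)$, noting that $I_f(0)=0$. For this $H$, condition (\ref{VI}) with $\xi:=\nu$ is equivalent to (a), as is seen by testing it with $\mu=0$ and $\mu=2\nu$.

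Assume (a), and put $N:=\{U_f^\nu<0\}$. For bounded $\mu\in\E^+(A)$, testing (a) with $\mu|_N$ gives $\mu(N)=0$. By (\ref{null}), $U_f^\nu\geqslant0$ n.e.\ on $A$, and also $\nu$-a.e. As $\int U_f^\nu\,d\nu=0$, we obtain (b). Conversely, (b) gives $\int|f|\,d\nu=\|\nu\|^2<\infty$, and the rest of (a) follows by integration, in view of (\ref{null}).
\end{proof}

\begin{corollary}\label{cor-mass}
$\ho(\R)\leqslant C_{n,\alpha}\,\omega^+(\R)$.
\end{corollary}

\begin{proof}
By (b), $\nu:=\ho$ is carried by the Borel set $\{U^\nu\leqslant U^{\omega^+}\}$. Let $K$ be a compact subset of this set, and let $\gamma$ be as in (F4). By (\ref{null}) and (F3),
\[\nu(K)\leqslant\int U^\gamma\,d\nu=\int U^\nu\,d\gamma\leqslant\int U^{\omega^+}\,d\gamma=\int U^\gamma\,d\omega^+\leqslant C_{n,\alpha}\,\omega^+(\R).\]
Take the supremum over $K$.
\end{proof}

\section{On the solvability of the inner Gauss variational problem}\label{sec-Gauss}

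Since $\varnothing\ne\bE^+(A)\subset\E^+_f(A)$, we have
\[-\infty<\hat w_f(A)\leqslant w_f(A):=\inf_{\mu\in\bE^+(A)}I_f(\mu)<\infty.\]

\begin{problem}\label{pr}
Is the infimum $w_f(A)$ attained at some $\lambda_{A,f}\in\bE^+(A)$?
\end{problem}

There is at most one solution, because (\ref{par}) requires only convexity. When it exists, $c_{A,f}:=\int U_f^{\lambda_{A,f}}\,d\lambda_{A,f}$ is called the \emph{inner $f$-weighted equilibrium constant}.

\subsection{The criterion}
The next theorem is proved in Section~\ref{sec-proofs}.

\begin{theorem}\label{th-main}
Put $m:=\ho(\R)\in[0,\infty]$.
\begin{itemize}
\item[{\rm(i)}] If $c_*(A)<\infty$, then $\lambda_{A,f}$ exists.
\item[{\rm(ii)}] If $m=1$, then $\lambda_{A,f}$ exists, $\lambda_{A,f}=\ho$, $w_f(A)=\hat w_f(A)$, and $c_{A,f}=0$.
\item[{\rm(iii)}] If $m>1$, then $\lambda_{A,f}$ exists, $\lambda_{A,f}\ne\ho$, $w_f(A)>\hat w_f(A)$, and $c_{A,f}<0$.
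\item[{\rm(iv)}] Let $m<1$ and $c_*(A)=\infty$, and suppose that
\begin{equation}\label{decay}
\text{either $\omega\in\E$, \ or \ $U^{\omega^-}(x)\to0$ as $|x|\to\infty$, $x\in A$.}
\end{equation}
Then $w_f(A)=\hat w_f(A)$, and $\lambda_{A,f}$ does not exist.
\end{itemize}
Thus, whenever {\rm(\ref{decay})} holds,
\[\lambda_{A,f}\text{ exists}\iff c_*(A)<\infty\text{ \ or \ }\ho(\R)\geqslant1.\]
\end{theorem}

\begin{corollary}\label{cor-main}
Let $\omega$ be any signed measure whose support is compact and disjoint from $\overline A$. Then Problem~{\rm\ref{pr}} is solvable exactly when $c_*(A)<\infty$ or $\ho(\R)\geqslant1$. It is unsolvable if $c_*(A)=\infty$ and $\omega^+(\R)<1/C_{n,\alpha}$.
\end{corollary}

\begin{proof}
The potentials $U^{\omega^\pm}$ are finite and continuous on $\overline A$, and vanish at infinity. So $(\mathcal P_3)$ and (\ref{decay}) hold, and Theorem~\ref{th-main} and Corollary~\ref{cor-mass} apply.
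\end{proof}

The proof of (iii) also gives the following information on the support.

\begin{theorem}\label{th-supp}
If $\ho(\R)>1$, and $U^{\omega^+}(x)\to0$ as $|x|\to\infty$, $x\in A$, then $S(\lambda_{A,f})$ is compact.
\end{theorem}

\subsection{Remarks on earlier work}\label{sec-comp}
Theorem~\ref{th-ps} is \cite[Theorem~3.5]{Z}. Parts (i), (ii), and (iv) of Theorem~\ref{th-main} are \cite[Theorems~6.1, 6.3, 6.4]{Z}. Together with (iii) they contain \cite[Theorem~6.7]{Z}, which in case $(\mathcal P_3)$ assumes in addition that $U^\omega$ is continuous on $\overline A$ and that $U^{\omega^+}$ vanishes at infinity along $\overline A$. Theorem~\ref{th-supp} corresponds to \cite[Theorem~6.10]{Z}, whose proof uses the decay of both $U^{\omega^\pm}$ and requires $A$ not to be inner $\alpha$-thin at infinity.

The present argument removes three limit processes from \cite{Z}.
\begin{itemize}
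\item In case $(\mathcal P_3)$, $\ho$ is constructed there by solving the problem on compact sets $K\subset A$, bounding the masses uniformly, and identifying the limit through the n.e.\ convergence of potentials and the approximation of supports. The later paper \cite{Z-Fug}, on more general kernels, follows the same route. Here Lemmas~\ref{l-bound} and \ref{l-usc} suffice.
\item The case $c_*(A)<\infty$ is treated in \cite[Section~8.2]{Z} through the strong convergence of the inner capacitary measures of the sets $A\setminus K$. Here it is Lemma~\ref{l-usc} again, with $g=1$.
\item The case $m>1$ is treated in \cite[Section~9]{Z} by a second exhaustion, which rests on a previously established description of weighted equilibrium potentials. Here it is Lemma~\ref{l-min} for the measures of mass at most one.
\end{itemize}

Several ingredients are borrowed. The passage between (a) and (b), the chain of inequalities in Corollary~\ref{cor-mass}, and the short proofs of (ii) and (iv) follow \cite{Z}. Strong completeness is combined with strong lower semicontinuity, for other classes of fields, in \cite{Z-con}. For $\alpha\leqslant2$ and positive $\omega$ with inner balayage of finite energy, Zorii \cite{Z-bal} derived the strong continuity of $I_f$ from the theory of balayage, and proved the criterion, the sign of $c_{A,f}$, and the compactness of the support in that setting.

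Condition (\ref{gL}) is a finiteness condition on the energy capacity of a function, in the sense of Choquet and Fuglede. Lemma~\ref{l-usc} is an elementary counterpart of the vague semicontinuity theorem underlying Fuglede's pseudo-balayage of positive measures \cite[Section~2 and Theorem~4.10]{Fu5}. The truncation in Lemma~\ref{l-bound} is a familiar way of using the maximum principle. Relaxing a mass constraint to an inequality is a standard device, known for example from Thomas--Fermi theory \cite{LS}. Our contribution is to observe that Lemmas~\ref{l-bound} and \ref{l-usc} make the direct method work for every $\alpha$ and for signed $\omega$ of infinite energy, and to deduce the whole criterion from it.

\section{Proofs of Theorems~\ref{th-main} and \ref{th-supp}}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{th-main}}
(i) By (\ref{mass}), Lemma~\ref{l-usc} applies to $g:=1$, so the total mass is strongly u.s.c.\ on $\E^+(A)$. It is strongly l.s.c.\ by (F1) and (F2). Hence $H:=\bE^+(A)$ is strongly closed, and Lemma~\ref{l-min} provides $\lambda_{A,f}$.\smallskip

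(ii) The minimizer $\ho$ over $\E^+(A)$ lies in the smaller class $\bE^+(A)$, and so it solves Problem~\ref{pr}. Theorem~\ref{th-ps}(a) gives $c_{A,f}=0$.\smallskip

(iii) The convex set $H:=\{\mu\in\E^+(A):\mu(\R)\leqslant1\}$ is strongly closed by (F1) and (F2). By Lemma~\ref{l-min}, $I_f$ has a minimizer $\xi$ on $H$, and
\begin{equation}\label{VI1}
\int U_f^\xi\,d\mu\geqslant c:=\int U_f^\xi\,d\xi\quad\text{for all $\mu\in H$}.
\end{equation}
Taking $\mu=0$ gives $c\leqslant0$. Suppose that $c=0$. Then (\ref{VI1}) extends by homogeneity to all bounded $\mu\in\E^+(A)$, and further to all $\mu\in\E^+_f(A)$, by restriction to balls and dominated convergence. Theorem~\ref{th-ps}(a) then gives $\xi=\ho$, which is impossible since $\xi(\R)\leqslant1<m$.

Thus $c<0$, and in particular $\xi\ne0$. Taking $\mu:=\xi/\xi(\R)$ in (\ref{VI1}), we get $c/\xi(\R)\geqslant c$, that is, $\xi(\R)\geqslant1$. So $\xi\in\bE^+(A)\subset H$, whence $\lambda_{A,f}=\xi$ and $c_{A,f}=c<0$. Since $\xi$ and $\ho$ have different masses, the uniqueness in Theorem~\ref{th-ps} gives $w_f(A)>\hat w_f(A)$.\smallskip

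(iv) As $c_*(A)=\infty$, there are $\nu_j\in\bE^+(A)$ with $\|\nu_j\|\to0$. We claim that $\int U^{\omega^-}\,d\nu_j\to0$. For $\omega\in\E$, this follows from the Cauchy--Schwarz inequality. Otherwise, for any closed ball $B$,
\[\int U^{\omega^-}\,d\nu_j\leqslant M\nu_j(B)+\sup_{A\setminus B}U^{\omega^-}.\]
Here $\nu_j(B)\to0$ because $\nu_j\to0$ vaguely, while the supremum is arbitrarily small for large $B$, by (\ref{decay}). This proves the claim.

The measures $\mu_j:=\ho+(1-m)\nu_j$ belong to $\bE^+(A)$, and
\[I_f(\mu_j)\leqslant I_f(\ho)+2\|\ho\|\,\|\nu_j\|+\|\nu_j\|^2+2\int U^{\omega^-}\,d\nu_j\longrightarrow\hat w_f(A).\]
Hence $w_f(A)=\hat w_f(A)$. A solution to Problem~\ref{pr} would therefore minimize $I_f$ over $\E^+_f(A)$, and so it would equal $\ho$, whose mass is $m<1$.\qed

\subsection{Proof of Theorem~\ref{th-supp}}
Keep the notation of (iii), and put $N:=\{U_f^\xi<c\}$. Then $\xi(N)=0$, since otherwise $\xi|_N/\xi(N)$ would violate (\ref{VI1}). As $\xi(\R)=1$ and $\int U_f^\xi\,d\xi=c$, it follows that $U_f^\xi=c$ $\xi$-a.e. Therefore
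\[U^{\omega^+}\geqslant U^\omega=U^\xi-c\geqslant|c|>0\quad\text{$\xi$-a.e.}\]
By hypothesis, the set of all $x\in A$ with $U^{\omega^+}(x)\geqslant|c|$ is bounded.\qed

\subsection{Two remarks on the permanent assumptions}

\begin{remark}\label{r-quasi}
A set $A$ is \emph{quasiclosed} if, for every $\varepsilon>0$, there are a closed set $F$ and an open set $G\supset A\mathbin{\triangle}F$ with $c_*(G)<\varepsilon^2$. Such sets satisfy $(\mathcal P_1)$ \cite[Theorem~3.9]{Z-Rarx}; we include a proof for completeness. By (\ref{mass}), $\nu(G)\leqslant\varepsilon\|\nu\|$ for every $\nu\in\E^+$. If $\mu_j\in\E^+(A)$ converge strongly to $\mu\in\E^+$, then (F1) and (F2) give
\[\mu(F^c)\leqslant\liminf_{j\to\infty}\mu_j(F^c)\leqslant\liminf_{j\to\infty}\mu_j(G)\leqslant\varepsilon\|\mu\|.\]
Since $A^c\subset F^c\cup G$, the outer $\mu$-measure of $A^c$ is at most $2\varepsilon\|\mu\|$. Letting $\varepsilon\to0$, we get $\mu\in\E^+(A)$.
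\end{remark}

\begin{remark}\label{r-usc}
\emph{All the above results remain true if the upper semicontinuity of $U^\omega$ is deleted from $(\mathcal P_3)$.} That assumption was used only for the semicontinuity in Corollary~\ref{cor-lsc}, which can be obtained without it as follows.

Given $\varepsilon>0$, write $\omega^+=\sigma_0+\sigma_1+\sigma_2$. Here $\sigma_0:=\omega^+|_{\overline A}$, and $\sigma_1$ is the restriction of $\omega^+$ to a compact subset of $\R\setminus\overline A$, chosen so that $\sigma_2(\R)<\varepsilon$. Then $\sigma_0\in\E^+$, because $\|\sigma_0\|^2\leqslant M\omega^+(\R)$; so $\mu\mapsto\int U^{\sigma_0}\,d\mu$ is strongly continuous. The function $g:=U^{\sigma_1}-U^{\omega^-}$ is bounded and u.s.c.\ on $\overline A$, and it satisfies (\ref{gL}) by Lemma~\ref{l-bound}. If $\mu_j\to\mu$ strongly in $\E^+(A)$, then Lemma~\ref{l-usc} for $g$ and Lemma~\ref{l-bound} for $\sigma_2$ yield
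\[\limsup_{j\to\infty}\int U^\omega\,d\mu_j\leqslant\int U^\omega\,d\mu+2(C_{n,\alpha}M\varepsilon)^{1/2}\|\mu\|.\]
It remains to let $\varepsilon\to0$.
\end{remark}

\end{document}
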